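\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\LAd}{\operatorname{LAd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stephen's procedure for left adequate monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Stephen's procedure from inverse monoids to arbitrary presentations of left adequate monoids. Six operations on partially ordered, edge-labelled graphs turn a word into a birooted graph which accepts exactly the words equal to it. For a finite presentation only finitely many labels are needed. We show that graphs labelled by the generators alone cannot do this job. As applications, we describe every left adequate monoid as a monoid of birooted graphs, characterise the submonoids of left adequate monoids, and prove an analogue of the Margolis--Meakin decidability theorem.
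\end{abstract}

\maketitle

\section{Introduction}

\textit{Left adequate monoids}, introduced by Fountain \cite{fountain:pp,fountain:adequate}, are a common generalisation of inverse monoids and right cancellative monoids. Their idempotents commute, and each element cancels on the right exactly as some idempotent does. They have a structure theory based on covers and normal forms (see \cite{bgg}, and \cite{ggw} for recent progress in the wider class of left Ehresmann monoids). They also have a geometric theory, which began with the description by Kambites \cite{kambites:freeleft} of the free objects as monoids of birooted trees, and which Heath \cite{heath:h} has recently adapted to free left $h$-adequate monoids.

The geometric theory of inverse monoids has three landmarks: Munn's trees \cite{munn}, the expansions of Margolis and Meakin \cite{mm:expansion}, and Stephen's procedure \cite{stephen}. The last of these applies to every presentation. It repeatedly sews relations onto the graph of a word and folds edges together, and the limit determines the element which the word represents. It underlies both positive \cite{mm:trees} and negative \cite{gray} results on the word problem. Heath, Kambites and Szak\'acs \cite{hks} found a left adequate counterpart to the second landmark. Their \textit{pretzel monoids} give a geometric model for presentations which declare idempotent all the words equal to $1$ in a right cancellative monoid. They pointed to a counterpart of Stephen's methods for left adequate monoids in general as a distant goal. The purpose of this paper is to provide one.

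There are two obstacles. The first is that left adequate monoids are defined by implications, such as $xa=ya\rightarrow xa^+=ya^+$. A proof that two terms are equal may apply these to elements which occur neither in the terms nor in the presentation, creating new idempotents as it goes. The second is that no procedure of the traditional kind exists. Already for the single relation $ab=abg^+$, equality cannot be tested by mapping trees into graphs labelled by the generators (Proposition~\ref{prop:noplain}).

We therefore enrich the graphs in two ways. The branches which hang from the trunks of the given terms are used as extra edge labels, and the vertices carry a partial order. Starting from the linear graph of a word $w$, we apply six operations, each triggered by a finite configuration, and obtain in the limit a birooted graph $\Gamma(w)$. Our main result, Theorem~\ref{thm:main}, says that \textit{for every presentation, a word $u$ equals $w$ in the presented monoid if and only if $u$ labels a path between the roots of $\Gamma(w)$}. The relation $\mathcal{R}^*$ and the natural partial order can also be read from the graph. The operations never introduce a new label, so a finite presentation and a pair of terms need only a finite alphabet. The main work lies in showing that these few labels account for all uses of the defining implications.

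It follows that every left adequate monoid is a monoid of birooted graphs, multiplied by gluing and closing. We also characterise the monoids which embed in left adequate monoids; the corresponding problem for inverse semigroups was solved by Schein (see \cite{schein}). Finally, Margolis and Meakin \cite{mm:trees} used Stephen's procedure to solve the word problem for inverse monoids defined by finitely many relations between idempotents. We solve it for finitely presented left adequate monoids in which each side of each relation has a trunk of length at most one. This bound cannot be raised.

There are five further sections. Section~\ref{sec:prelim} recalls the necessary background, and Section~\ref{sec:graphs} defines the procedure. In Section~\ref{sec:sound} we build a closed graph from any left adequate monoid, which shows that the procedure derives only true equalities. In Section~\ref{sec:complete} we build a left adequate monoid from any closed graph, which shows that it derives all of them. Section~\ref{sec:main} contains the main theorem and its applications.

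\section{Left Adequate Monoids}\label{sec:prelim}

\subsection{Left Adequacy}

Elements $a,b$ of a monoid $M$ are \textit{$\mathcal{R}^*$-related} if $xa=ya\iff xb=yb$ for all $x,y\in M$. The monoid is \textit{left adequate} if its idempotents commute and every element $a$ is $\mathcal{R}^*$-related to an idempotent. This idempotent is unique, and is denoted $a^+$. It is the least element of the semilattice $E(M)$ of idempotents which is a left identity for $a$. We use without comment the identities $(ab)^+=(ab^+)^+$ and $(ea)^+=ea^+$ for $e\in E(M)$. Left adequate monoids form a quasi-variety of $(2,1,0)$-algebras, so they may be defined by presentations. See \cite{kambites:freeleft} or \cite[Section 2]{hks} for these facts.

The following lemma is close to \cite[Lemma 2.4]{hks}.

\begin{lem}\label{lem:loop}
Let $M$ be left adequate, and suppose $cat=t$, where $a,c\in M$ and $t\in E(M)$. Then $at=(at)^+a$, and $ceat$ is idempotent for every $e\in E(M)$. Moreover, if $x\in M$ and $txt=t$, then $tx=t=xt$.
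\end{lem}

\begin{proof}
Both $tca$ and $atc$ are idempotent. The first commutes with $t$, so $tca=tcat=t$. From $(atc)(at)=at$ we obtain $(atc)(at)^+=(at)^+$. Also $(at)^+(atc)=atc$, and hence $atc=(at)^+$. Thus $(at)^+a=atca=at$, and
\[(ceat)^2=ce(at)^+eat=ceat.\]
For the last statement take $c=t$ and $a=x$. Then $tx=t$, and $xt$ is idempotent, so $xt=(xt)t=t(xt)=t$.
\end{proof}

\subsection{Trees and Presentations}

Fix a set $X$. An \textit{$X$-tree} is a finite directed tree with edges labelled by $X$ and with two distinguished vertices, called \textit{start} and \textit{end}, such that all edges point away from the start. Its \textit{trunk} is the path from start to end. Trees are multiplied by gluing end to start, $T^+$ is obtained from $T$ by moving the end to the start, and $x\in X$ is identified with a one-edge tree. By \cite{kambites:freeleft}, each tree $T$ has a value $[T]$ in any $X$-generated left adequate monoid, evaluation respects these operations, and every element is the value of a tree.

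We call a tree a \textit{branch} if its start and end coincide. The values of the branches are exactly the idempotents. Every branch is a product, possibly empty, of branches $(xg)^+$, where $x\in X$ and $g$ is a branch of smaller height. Every tree is a product $e_0x_1e_1\cdots x_ne_n$, where $x_1\cdots x_n$ labels the trunk and the $e_i$ are branches.

Now let $F$ be a set of branches, regard its members as new letters, and put $A=X\sqcup F$. A word $w\in A^*$ describes a tree, and so has a value $[w]$. Every left adequate presentation can be written as
\[M=\LAd\langle X\mid R\rangle\qquad\text{with } R\subseteq A^*\times A^*\]
for a suitable $F$, and $F$ may be enlarged without changing $M$. For a finite presentation and finitely many further terms, we may take $F$ to be the finite set of branches which hang from their trunks. Unless stated otherwise, $X$, $F$ and $R$ are arbitrary and fixed, and $M$ is the monoid they define.

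\section{Ordered Graphs}\label{sec:graphs}

An \textit{ordered graph} consists of a set of vertices, a set of edges $r\xrightarrow{a}s$ with $a\in A$, and a binary relation $\leq$ on the vertices. An edge is determined by its label and its endpoints. Paths and cycles are directed, and use edges only. A \textit{morphism} is a map of vertices which preserves labelled edges and $\leq$. A branch $T$ is \textit{readable at} a vertex $r$ if there is a morphism from $T$ to the graph taking the start of $T$ to $r$. This involves only edges labelled by $X$.

The intended meaning of $r\xrightarrow{a}s$ is that $r=as$, and that of $r\leq s$ is that $r=es$ for some idempotent $e$. Accordingly, we call an ordered graph \textit{closed} if it satisfies the following conditions.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} \textit{Folding.} Two edges with the same label and the same terminal vertex have the same initial vertex.
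\item\label{C2} \textit{Sewing.} If one side of a relation in $R$ labels a path from $r$ to $s$, then so does the other.
\item\label{C3} \textit{Ordering.} The relation $\leq$ is a partial order, and $r\leq s$ whenever there is an edge $r\xrightarrow{f}s$ with $f\in F$.
\item\label{C4} \textit{Branching.} Let $f\in F$. If an edge labelled $f$ leaves $r$, then $f$ is readable at $r$. If $f$ is readable at $r$, then there is a loop labelled $f$ at $r$.
\item\label{C5} \textit{Copying.} If $r\leq s$, then every branch readable at $s$ is readable at $r$.
\item\label{C6} \textit{Sliding.} Suppose the edge $r\xrightarrow{a}r'$ lies on a cycle. Then for each vertex $s'$, we have $r'\leq s'$ if and only if there is an edge $s\xrightarrow{a}s'$ with $r\leq s$.
\end{enumerate}

Conditions \ref{C1} and \ref{C2} are Stephen's \cite{stephen}, except that we fold in one direction only. Condition \ref{C6} plays the part which idempath identification plays in \cite{hks}.

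Each condition demands that certain finite configurations be completed in a certain way, so each violation has an evident \textit{repair}. For \ref{C1} we identify the two initial vertices. For \ref{C2} we attach a new path from $r$ to $s$, or identify $r$ with $s$ if the required word is empty. For \ref{C3} we add a pair to $\leq$, or identify vertices $r,s$ with $r\leq s\leq r$. For \ref{C4} and \ref{C5} we add the loop, or glue a new copy of the branch to $r$. For \ref{C6} we either add the pair $r'\leq s'$, or add a new vertex $s$ together with the edge $s\xrightarrow{a}s'$ and the pair $r\leq s$.

Given an ordered graph $\Gamma$, perform repairs in a sequence of stages, in such a way that every violation is eventually repaired or disappears. For instance, at each stage we may repair all current violations at once. When $A$ and $R$ are countable and $\Gamma$ is finite, we may instead make one repair at a time. We call the direct limit a \textit{closure} of $\Gamma$. This is an instance of the construction known in database theory as the chase \cite{chase}, and it has the usual universal property.

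\begin{lem}\label{lem:closure}
A closure of $\Gamma$ is closed, and every morphism from $\Gamma$ to a closed graph factors through it.
\end{lem}

\begin{proof}
A finite configuration in the limit comes from some finite stage, and is completed at a later one. Hence the limit is closed. Suppose a morphism to a closed graph $\Delta$ has been defined on some stage. The image of each configuration to be repaired is already completed in $\Delta$. Thus the added material can be mapped to $\Delta$, and vertices which are to be identified have the same image. So the morphism extends to every stage, and hence to the limit.
\end{proof}

Two birooted graphs are \textit{equivalent} if there are root-preserving morphisms between them in both directions. For $w\in A^*$, let $\Gamma(w)$ be a closure of the linear graph labelled $w$, with empty relation $\leq$. Its roots are the images $\alpha$ and $\omega$ of the first and last vertices. By Lemma~\ref{lem:closure}, $\Gamma(w)$ is independent of the order of the repairs, up to equivalence.

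\begin{example}\label{ex:main}
Let $X=\{a,b,g\}$ and $F=\{f,h\}$, where $f=g^+$ and $h=(bg)^+$, and take the single relation $ab=abf$. Start from the linear graph of $ab$. Sew on the path $abf$, glue a copy of $f$ to the initial vertex of its last edge, and add the loops and the order required by \ref{C4} and \ref{C3}. We obtain the graph in Figure~\ref{fig:example}. Its only cycles come from the two loops, and it is readily checked to be closed. It is therefore $\Gamma(ab)$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzcd}[column sep=large]
 & s \arrow[r,"b"] & \omega & \\
\alpha \arrow[ur,"a"] \arrow[r,"a"'] & s' \arrow[r,"b"'] \arrow[loop below,"h"] & \omega' \arrow[u,"f"] \arrow[u,dashed,bend right] \arrow[r,"g"'] \arrow[loop below,"f"] & z
\end{tikzcd}
\caption{The graph $\Gamma(ab)$ for the relation $ab=abg^+$. The dashed arrow marks the only strict inequality, $\omega'<\omega$.}
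\label{fig:example}
\end{figure}

\section{Closed Graphs from Monoids}\label{sec:sound}

The left Cayley graph of $M$ need not be closed, because an element of $g^+M$ need not lie in $gM$. We supply the missing vertices by the standard construction of divisible acts (compare \cite{gould}), keeping track of cycles as we do so.

\begin{lem}\label{lem:divisible}
The left regular action of $M$ extends to a left action on a set $\Omega\supseteq M$ such that
\begin{enumerate}[label=(\roman*)]
\item $g\Omega=g^+\Omega$ for all $g\in M$;
\item if $k\in M$, $r\in\Omega$ and $kr=r$, then there is $t\in E(M)$ with $tr=r$ and $kt=t$.
\end{enumerate}
\end{lem}

\begin{proof}
The regular action satisfies (ii), with $t=r^+$. Suppose $M$ acts on a set $\Omega_0$ satisfying (ii), and let $g\in M$ and $v\in g^+\Omega_0$. Adjoin a new point $\langle b\rangle$ for each $b\in M\setminus Mg$. For $b=ag\in Mg$, put $\langle b\rangle=av$. This is well defined, because $ag=a'g$ implies $ag^+=a'g^+$, and hence $av=a'v$. The rule $k\langle b\rangle=\langle kb\rangle$ extends the action, and $g\langle1\rangle=v$. If $k$ fixes a new point $\langle b\rangle$, then $kb=b$, so (ii) holds at that point with $t=b^+$.

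Do this for all pairs $(g,v)$ at once, with disjoint sets of new points, and iterate countably many times. The union satisfies (ii) and $g^+\Omega\subseteq g\Omega$. The reverse inclusion holds because $g=g^+g$.
\end{proof}

Make $\Omega$ an ordered graph by giving it an edge $[a]s\xrightarrow{a}s$ for each $a\in A$ and $s\in\Omega$, and putting $r\leq s$ if $r\in E(M)s$.

\begin{prop}\label{prop:sound}
The graph $\Omega$ is closed, and a branch $T$ is readable at $r$ if and only if $[T]r=r$. Moreover, if $a,c\in M$ and $car=r$, then for all $v\in\Omega$,
\begin{equation}\label{eq:slide}
r\leq v\iff ar\leq av.
\end{equation}
\end{prop}

\begin{proof}
A word $u$ labels a path from $r$ to $s$ exactly when $r=[u]s$, so \ref{C1} and \ref{C2} hold. Condition \ref{C3} follows from the commutativity of idempotents.

We prove the statement about branches by induction on height. A product of idempotents fixes $r$ exactly when each factor does, so we may assume $T=(xg)^+$. By induction, $T$ is readable at $r$ exactly when $r\in[xg]\Omega$. By Lemma~\ref{lem:divisible}(i), this set is $[T]\Omega$, as required. Conditions \ref{C4} and \ref{C5} follow at once.

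Now suppose $car=r$, and choose $t\in E(M)$ with $tr=r$ and $cat=t$. If $r=ev$ with $e\in E(M)$, then Lemma~\ref{lem:loop}, applied to the idempotent $te$, gives
\[ar=atev=(ate)^+av\leq av.\]
Conversely, suppose $ar=eav$ with $e\in E(M)$. Since $(at)^+$ fixes $ar=atr$, we have $ar=e(at)^+av=eatv$. Hence $r=(ceat)v$, and $ceat$ is idempotent by Lemma~\ref{lem:loop}. This proves \eqref{eq:slide}, which contains \ref{C6}.
\end{proof}

\section{Monoids from Closed Graphs}\label{sec:complete}

Throughout this section $\Gamma$ is any closed graph. We shall embed its transition monoid in a left adequate monoid. The difficulty is that the graph provides an action only for the idempotents named in $F$. The others must be adjoined formally without causing a collapse. We do this in a category whose objects are the idempotents, in the spirit of Lawson \cite{lawson}. The rewriting system we use passes idempotents from one factor to the next, as in the theory of amalgams over inverse semigroups \cite{hall,howie}.

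\subsection{Types and Transitions}

Let $V$ be the vertex set of $\Gamma$ with a new least element $0$ adjoined. For $a\in A$ and $v\in V$, let $av$ be the initial vertex of the edge labelled $a$ which ends at $v$, or $0$ if there is no such edge. By \ref{C1} this defines a left action of $A^*$ on $V$. A word $u$ labels a path from a vertex $r$ to a vertex $s$ exactly when $us=r$. By \ref{C2}, the two sides of each relation act identically.

For a branch $T$, let $D(T)$ consist of $0$ and the vertices at which $T$ is readable. We call these sets \textit{types}. The set $V$ is a type, and
\begin{equation}\label{eq:types}
D(TT')=D(T)\cap D(T'),\qquad D((xT)^+)=xD(T)\quad(x\in X).
\end{equation}
Every type is a down-set, by \ref{C5}. For a type $Q$ and $v\in V$, let $\pi_Q(v)$ be the greatest element of $\{r\in Q: r\leq v\}$, if there is one. Thus $\pi_Q$ is a partial function which fixes $Q$ pointwise.

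\begin{lem}\label{lem:action}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Each $f\in F$ acts on $V$ as $\pi_{D(f)}$.
\item If $a,c\in X^*$, $r\in V$ and $car=r$, then $r\leq v\iff ar\leq av$ for all $v\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \ref{C3} and \ref{C4}, $fv\leq v$ and $fv\in D(f)$. If $0\neq r\in D(f)$ and $r\leq v$, then $r$ carries a loop labelled $f$, so $r\leq fv$ by \ref{C6}.

(ii) This is trivial for $r=0$. Otherwise $ca$ labels a cycle at $r$, and we apply \ref{C6} to the edges corresponding to $a$, from right to left.
\end{proof}

A \textit{transition} on a type $P$ is the restriction to $P$ of a composite of letters of $X$ and partial functions $\pi_Q$, provided that the composite is defined throughout $P$. If $\pi_Q$ is defined throughout $P$, then $\pi_Q(P)=P\cap Q$. So the image of a transition $\phi$ is a type, and we regard $\phi$ as a surjection $P\to\phi(P)$. Transitions are closed under composition and under restriction to smaller types. By Lemma~\ref{lem:action}(i), every word over $A$ acts as a transition.

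A transition $\theta$ on $S$ is \textit{reversible} if it is the restriction of a word $a\in X^*$ such that $ca$ fixes $S$ pointwise for some $c\in X^*$. Reversible transitions are closed under composition, restriction and inversion. They are order isomorphisms, by Lemma~\ref{lem:action}(ii).

\subsection{Blocks}

For a type $Q$ and a transition $\phi$ on $P$, define the binary relation
\[\langle Q,\phi\rangle=\{(r,v)\in Q\times P: r\leq\phi(v)\}.\]
We call such relations \textit{blocks}. This block should be thought of as $\phi$ followed by a formal retraction onto $Q$. Its projections to the second and first coordinates are $P$ and $Q\cap\phi(P)$; we call these types its \textit{source} and \textit{target}. The \textit{fibre} of a block $B$ at $v$ is the down-set $\{r:(r,v)\in B\}$. For a type $P'\subseteq P$, the \textit{restriction} $B|_{P'}=B\cap(V\times P')$ is again a block. Two kinds of block will be important.

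A block is \textit{full} if its fibre at each point of its source has a greatest element. If $\langle Q,\phi\rangle$ is full, then $\psi=\pi_Q\phi$ is a transition, and the block equals $\langle V,\psi\rangle$. We identify each transition $\psi$ with the full block $\langle V,\psi\rangle$, which determines it.

A block is \textit{split} if it has the form
\[\theta\eps_{P,S}=\{(\theta r,v): r\in S,\ v\in P,\ r\leq v\},\]
where $S\subseteq P$ are types and $\theta$ is a reversible transition on $S$. Every relation of this form is indeed a block: if $\theta=a|_S$ as in the definition of reversibility, then Lemma~\ref{lem:action}(ii) gives
\begin{equation}\label{eq:split}
\theta\eps_{P,S}=\langle\theta(S),a|_P\rangle.
\end{equation}
When $\theta$ is the identity we write $\eps_{P,S}$. Reversible transitions are both full and split. If $\pi_S$ is defined throughout $P$, then its restriction to $P$ is the block $\eps_{P,P\cap S}$, so it too is full and split. Restrictions of full blocks are full, and restrictions of split blocks are split.

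We define two products. In each, the source of the left factor must be the target of the right factor. For a block $B$ and a transition $\phi$, put
\[B\phi=\{(r,v):(r,\phi(v))\in B\}.\]
For a split block $U$ and a block $B$, let $UB$ be the composite of the two relations.

\begin{lem}\label{lem:products}
Let $B$ be a block, $\phi,\psi$ transitions and $U,U'$ split blocks. The following hold whenever sources and targets match.
\begin{enumerate}[label=(\roman*)]
\item $B\phi$ is a block, and it is full if and only if $B$ is. If $B\phi=B'\phi$ then $B=B'$.
\item $UB$ is a block, and it is split if $B$ is.
\item The two definitions of $U\phi$ agree, and the product of two transitions is their composite. Moreover $(B\phi)\psi=B(\phi\psi)$, $(UB)\phi=U(B\phi)$ and $(UU')B=U(U'B)$.
\item In either product, the source is that of the right factor and the target is that of the left factor. We have $(B_2B_1)|_{P'}=(B_2|_{Q'})(B_1|_{P'})$, where $Q'$ is the target of $B_1|_{P'}$.
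\end{enumerate}
\end{lem}

\begin{proof}
We have $\langle Q,\psi\rangle\phi=\langle Q,\psi\phi\rangle$. The fibre of $B\phi$ at $v$ is that of $B$ at $\phi(v)$, and $\phi$ is surjective. This gives (i).

Let $U=\theta\eps_{Q,S}$ with $\theta=a|_S$. Since fibres are down-sets,
\[UB=\{(\theta r,v): r\in S,\ (r,v)\in B\}.\]
If $B=\langle Q,\psi\rangle$, then this is $\langle\theta(S),a\psi\rangle$ by Lemma~\ref{lem:action}(ii). If $B=\theta'\eps_{P,S'}$, then it is $\theta''\eps_{P,S''}$, where $S''=(\theta')^{-1}(S)$ and $\theta''$ is the restriction of $\theta\theta'$ to $S''$. This gives (ii). Parts (iii) and (iv) are immediate from these formulas and the definitions.
\end{proof}

\begin{lem}\label{lem:fullsplit}
Let $\kappa$ and $\kappa'$ be full split blocks with source $P$.
\begin{enumerate}[label=(\roman*)]
\item If $B\kappa$ is split, then so is $B$.
\item If $B\kappa=B'\kappa'$, then there are a block $C$ and full split blocks $\lambda,\lambda'$ such that $B=C\lambda$, $B'=C\lambda'$ and $\lambda\kappa=\lambda'\kappa'$.
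\end{enumerate}
\end{lem}

\begin{proof}
Write $\kappa=\theta\eps_{P,S}$. Since $\kappa$ is full and $\theta$ is an order isomorphism, $\pi_S$ is defined throughout $P$, and $\kappa=\theta\pi_S$ as a transition. Hence $B=((B\kappa)|_S)\theta^{-1}$, which proves (i).

For (ii), write $\kappa'=\theta'\pi_{S'}$ similarly, and put $S''=S\cap S'$. Since types are down-sets, $\pi_{S''}=\pi_{S'}\pi_S$ throughout $P$. The fibre of $B\kappa=B'\kappa'$ at $v$ is unchanged if we replace $v$ by $\pi_S(v)$ or by $\pi_{S'}(v)$, and hence if we replace it by $\pi_{S''}(v)$. So $B\kappa=C(\pi_{S''}|_P)$, where $C=(B\kappa)|_{S''}$. Put
\[\lambda=(\pi_{S''}|_S)\theta^{-1},\qquad\lambda'=(\pi_{S''}|_{S'})(\theta')^{-1}.\]
These are full and split, and $\lambda\kappa=\pi_{S''}|_P=\lambda'\kappa'$. Cancelling $\kappa$ and $\kappa'$ by Lemma~\ref{lem:products}(i) gives $B=C\lambda$ and $B'=C\lambda'$.
\end{proof}

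\subsection{Chains}

A \textit{chain} is a non-empty sequence $(B_n,\dots,B_1)$ of blocks in which the target of each $B_i$ is the source of $B_{i+1}$. Its source is that of $B_1$ and its target is that of $B_n$. We reduce chains by applying the following rules to adjacent entries.
\begin{enumerate}[label=(R\arabic*)]
\item $(B,\phi)\to(B\phi)$, if $\phi$ is full.
\item $(U,B)\to(UB)$, if $U$ is split.
\item $(B\kappa,B')\to(B,\kappa B')$, if $\kappa$ is full and split.
\end{enumerate}
These rules preserve sources and targets. They need not terminate, but they are confluent.

\begin{lem}\label{lem:confluent}
Two chains are equivalent under the equivalence relation generated by reduction if and only if they reduce to a common chain.
\end{lem}

\begin{proof}
It suffices to show that the results of two single steps from the same chain can be brought together using at most one further step on each. This is clear when the steps involve disjoint pairs of entries. We use Lemma~\ref{lem:products} throughout.

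Suppose both steps are applied to the same pair $(B_2,B_1)$. Rules (R1) and (R2) give the same result. Suppose one step is (R3), giving $(B,\kappa B_1)$, where $B_2=B\kappa$. If the other is (R1), then $\kappa B_1$ is full, so $(B,\kappa B_1)\to(B_2B_1)$. If the other is (R2), then $B$ is split by Lemma~\ref{lem:fullsplit}(i), and again $(B,\kappa B_1)\to(B_2B_1)$. If the other is (R3), giving $(B',\kappa'B_1)$, then in the notation of Lemma~\ref{lem:fullsplit}(ii) both results reduce to $(C,\lambda\kappa B_1)$.

Finally, suppose the steps are applied to the left and right pairs of a triple $(B_3,B_2,B_1)$. Write $B_3=B\kappa$ if the left step is (R3), and $B_2=C\lambda$ if the right step is (R3). The table gives a common reduct, with rows indexed by the left step and columns by the right step.
\[
\begin{array}{c|ccc}
 & \text{(R1)} & \text{(R2)} & \text{(R3)}\\ \hline
\text{(R1)} & (B_3B_2B_1) & (B_3,B_2B_1) & (B_3C,\lambda B_1)\\
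\text{(R2)} & (B_3B_2B_1) & (B_3B_2B_1) & (B_3C,\lambda B_1)\\
\text{(R3)} & (B,\kappa B_2B_1) & (B,\kappa B_2B_1) & (B,\kappa C,\lambda B_1)
\end{array}
\]
For the middle entry of the first row, $B_2$ is full and split, so (R3) applies to $(B_3B_2,B_1)$. For the last entry of that row, $C$ is full because $C\lambda$ is. The other entries use only the associative laws and the fact that products of full blocks are full and products of split blocks are split.
\end{proof}

Let $\mathcal{C}$ be the category whose objects are the types and whose arrows are the equivalence classes of chains, composed by concatenation. The identity at $P$ is the block $\id_P=\eps_{P,P}$. A chain of length one admits no reduction, so by Lemma~\ref{lem:confluent}, \textit{distinct blocks are distinct arrows of $\mathcal{C}$}.

If $\gamma=(B_n,\dots,B_1)$ has source $P$ and $P'\subseteq P$ is a type, define $\gamma|_{P'}$ by restricting $B_1$ to $P'$, then $B_2$ to the target of the result, and so on. By Lemma~\ref{lem:products}(iv), restriction takes reduction steps to reduction steps. It is therefore well defined on arrows.

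\begin{lem}\label{lem:cancel}
If $\gamma\eta=\delta\eta$ in $\mathcal{C}$, then $\gamma=\delta$.
\end{lem}

\begin{proof}
Every block is a product $\eps_{P,S}\phi$ with $\phi$ a transition, so it is enough to cancel factors of these two kinds. If $\gamma\eps_{P,S}=\delta\eps_{P,S}$, then restricting to $S$ gives $\gamma=\delta$.

For a chain $\gamma=(B_n,\dots,B_1)$, the arrow $\gamma\phi$ is represented by the chain $\gamma*\phi=(B_n,\dots,B_2,B_1\phi)$. Every reduction step from $\gamma*\phi$ has the form $\gamma*\phi\to\gamma'*\phi$ for a step $\gamma\to\gamma'$. This follows from Lemma~\ref{lem:products}(iii) and the fact that $B_1$ is full if $B_1\phi$ is. So if $\gamma\phi=\delta\phi$, then by Lemma~\ref{lem:confluent} there are reducts $\gamma'$ and $\delta'$ of $\gamma$ and $\delta$ such that $\gamma'*\phi$ and $\delta'*\phi$ are the same chain. By Lemma~\ref{lem:products}(i), $\gamma'=\delta'$.
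\end{proof}

\begin{lem}\label{lem:idempotent}
Let $\gamma$ be an arrow with source $P$ and target $Q\subseteq P$. If $\gamma|_Q=\id_Q$, then $\gamma=\eps_{P,Q}$.
\end{lem}

\begin{proof}
Write $\gamma=C_n\cdots C_1$, where each $C_i\colon P_{i-1}\to P_i$ is either the restriction of a letter of $X$ or the block $\eps_{P_{i-1},P_i}$. Restricting to $Q$ gives $\id_Q=C_n'\cdots C_1'$, where $C_i'\colon Q_{i-1}\to Q_i$, $Q_i\subseteq P_i$ and $Q_0=Q_n=Q$.

By Lemma~\ref{lem:cancel}, if $\delta\eta$ is an identity then so is $\eta\delta$. Hence every cyclic shift of $C_n'\cdots C_1'$ is an identity, and every $C_i'$ is invertible. If $\delta\eps_{S,S'}=\id_S$, then restricting to $S'$ gives $\delta=\id_{S'}$, and comparing targets gives $S'=S$. So each $C_i'$ of the second kind is an identity. The remaining letters spell a word over $X$ which equals $\id_Q$ as an arrow, and therefore as a transition. Its cyclic shifts fix the corresponding types $Q_i$ pointwise, so each $C_i'$ of the first kind is reversible.

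We claim that
\[\eps_{P_i,Q_i}C_i=C_i'\,\eps_{P_{i-1},Q_{i-1}}\qquad(1\leq i\leq n).\]
For a factor of the first kind this is \eqref{eq:split}. For a factor of the second kind, both sides equal $\eps_{P_{i-1},Q_i}$. Since $P_n=Q_n$, we conclude that
\[\gamma=\eps_{P_n,Q_n}C_n\cdots C_1=C_n'\cdots C_1'\,\eps_{P,Q}=\eps_{P,Q}.\qedhere\]
\end{proof}

\subsection{The Monoid}

Let $K$ be the set of arrows of $\mathcal{C}$ with source $V$, and write $\eps_Q$ for $\eps_{V,Q}$. For $\gamma,\delta\in K$, where $\delta$ has target $Q$, define
\[\gamma\cdot\delta=(\gamma|_Q)\delta.\]

\begin{prop}\label{prop:K}
The set $K$ is a left adequate monoid, in which $\delta^+=\eps_Q$ for $Q$ the target of $\delta$.
\end{prop}

\begin{proof}
Associativity follows from the definition of restriction, and $\id_V$ is an identity. We have $\eps_P\cdot\eps_Q=\eps_{P\cap Q}$, so the $\eps_Q$ are commuting idempotents. If $\delta$ has target $Q$, then by Lemma~\ref{lem:cancel},
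\[\gamma\cdot\delta=\gamma'\cdot\delta\iff\gamma|_Q=\gamma'|_Q\iff\gamma\cdot\eps_Q=\gamma'\cdot\eps_Q.\]
So $\delta$ is $\mathcal{R}^*$-related to $\eps_Q$. If $\delta$ is idempotent, then taking $\gamma=\delta$ and $\gamma'=\id_V$ gives $\delta|_Q=\id_Q$, whence $\delta=\eps_Q$ by Lemma~\ref{lem:idempotent}. Thus all idempotents commute.
\end{proof}

\begin{thm}\label{thm:complete}
Let $\Gamma$ be a closed graph, $u,w\in A^*$ and $v\in V$, and let $T$ be a branch.
\begin{enumerate}[label=(\roman*)]
\item If $[u]=[w]$ in $M$, then $uv=wv$.
\item If $[T][w]=[w]$ in $M$, then $wv\in D(T)$.
\item If $[w]\in E(M)[u]$, then $wv\leq uv$.
\end{enumerate}
\end{thm}

\begin{proof}
Send each $x\in X$ to the transition $x|_V\in K$. By \eqref{eq:types} and induction on height, each branch $T$ has value $\eps_{D(T)}$ in $K$. For $f\in F$, this value is the transition $f|_V$, by Lemma~\ref{lem:action}(i). Hence each word $w\in A^*$ has value $w|_V$. The relations in $R$ therefore hold in $K$, and we obtain a $(2,1,0)$-morphism $M\to K$.

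Since distinct blocks are distinct arrows, (i) follows. In (ii), comparing targets gives $D(T)\cap wV=wV$. In (iii), we have $w|_V=\eps_Q\cdot u|_V=\langle Q,u|_V\rangle$ for some type $Q$, and this block contains the pair $(wv,v)$.
\end{proof}

\section{The Procedure and its Applications}\label{sec:main}

\subsection{The Main Theorem}

We can now combine the last two sections.

\begin{thm}\label{thm:main}
Let $M=\LAd\langle X\mid R\rangle$ be any presentation, written over $A=X\sqcup F$ for any set $F$ of branches. Let $u,w\in A^*$, and let $\alpha$ and $\omega$ be the roots of $\Gamma(w)$.
\begin{enumerate}[label=(\roman*)]
\item $[u]=[w]$ if and only if $u$ labels a path from $\alpha$ to $\omega$. This holds if and only if $\Gamma(u)$ and $\Gamma(w)$ are equivalent.
\item A branch $T$ is readable at $\alpha$ if and only if $[T][w]=[w]$. Hence $[u]\mathrel{\mathcal{R}^*}[w]$ if and only if the same branches are readable at the start vertices of $\Gamma(u)$ and $\Gamma(w)$.
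\item $[w]\in E(M)[u]$ if and only if $u$ labels a path to $\omega$ from a vertex $s\geq\alpha$.
\item $\Gamma(uw)$ is equivalent to a closure of the graph obtained by gluing the end of $\Gamma(u)$ to the start of $\Gamma(w)$.
\end{enumerate}
\end{thm}

\begin{proof}
The linear graph of $w$ maps to $\Omega$, with its last vertex sent to $1$ and its first to $[w]$. By Proposition~\ref{prop:sound} and Lemma~\ref{lem:closure}, this extends to a morphism $\Gamma(w)\to\Omega$. Applying this morphism shows that the graphical condition implies the algebraic one in the first sentence of each of (i), (ii) and (iii). The converses follow from Theorem~\ref{thm:complete}, applied to $\Gamma(w)$ with $v=\omega$, since $w\omega=\alpha\neq0$.

By Lemma~\ref{lem:closure}, $u$ labels a path from $\alpha$ to $\omega$ exactly when there is a root-preserving morphism $\Gamma(u)\to\Gamma(w)$. By symmetry this completes (i). The second sentence of (ii) holds because $[w]^+$ is the least idempotent left identity of $[w]$.

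For (iv), let $\Delta$ be the glued graph. It contains a path labelled $uw$ between its roots, so $\Gamma(uw)$ maps to its closure. Conversely, the two parts of the path labelled $uw$ in $\Gamma(uw)$ extend to morphisms from $\Gamma(u)$ and $\Gamma(w)$, which agree at the glued vertex. So $\Delta$, and hence its closure, maps to $\Gamma(uw)$.
\end{proof}

In particular, when $A$ and $R$ are finite, any equality $[u]=[w]$ is witnessed after finitely many repairs. If the procedure reaches a finite closed graph, then that graph is an automaton accepting exactly the words over $A$ equal to $w$. At the other extreme, taking $F$ to be the set of all branches gives the following.

\begin{cor}\label{cor:graphs}
Every left adequate monoid is isomorphic to the monoid of equivalence classes of the graphs $\Gamma(w)$ for any of its presentations, where $F$ is the set of all branches, under the operation of gluing and closing. The operation $+$ takes $\Gamma(w)$ to the closure of a single edge labelled by the branch $w^+$.
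\end{cor}

Although $\Gamma(w)$ is defined only up to equivalence, the part between its roots is canonical. Let $N$ be the submonoid of $M$ generated by the values of the letters in $A$. Its left Cayley graph has an edge $[a]q\xrightarrow{a}q$ for each $a\in A$ and $q\in N$.

\begin{cor}\label{cor:cayley}
The paths from $\alpha$ to $\omega$ in $\Gamma(w)$ span a labelled graph isomorphic to the subgraph of the left Cayley graph of $N$ induced on $\{q\in N:[w]\in Nq\}$. The strongly connected component of $\alpha$ corresponds to the $\mathcal{L}$-class of $[w]$ in $N$.
\end{cor}

\begin{proof}
The morphism $\Gamma(w)\to\Omega$ sends a vertex $u\omega$ to $[u]$. It is injective on such vertices by Theorem~\ref{thm:complete}(i). If $[w]=[u'][u]$, then $u'u$ labels a path from $\alpha$ to $\omega$. Hence every vertex and edge of the induced subgraph is an image of one on such a path. The last statement follows.
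\end{proof}

When $M$ is inverse and is generated by $X$ as a monoid, the edges of this component labelled by $X$ thus form the left-handed version of the Sch\"utzenberger graph constructed in \cite{stephen}.

In Stephen's theory, two elements are equal exactly when the tree of each maps to the graph of the other, and the graphs are labelled by generators and their inverses only. We now show that some enrichment of the graphs is unavoidable in our setting.

\begin{prop}\label{prop:noplain}
Let $M=\LAd\langle a,b,g\mid ab=abg^+\rangle$. It is impossible to assign to each tree $T$ a birooted graph $\Delta(T)$, with edges labelled by $\{a,b,g\}$, so that $[S]=[T]$ holds exactly when there are root-preserving morphisms $S\to\Delta(T)$ and $T\to\Delta(S)$.
\end{prop}

\begin{proof}
Let $T_1=ab$, $T_2=a(bg)^+b$ and $T_3=abg^+$. There are root-preserving morphisms $T_1\to T_2\to T_3$, and $[T_1]=[T_3]$. Given such an assignment, we would have morphisms $T_1\to T_2\to\Delta(T_2)$ and $T_2\to T_3\to\Delta(T_1)$, and hence $[T_1]=[T_2]$. But $ahb$ does not label a path from $\alpha$ to $\omega$ in Figure~\ref{fig:example}, so $[T_1]\neq[T_2]$ by Theorem~\ref{thm:main}.
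\end{proof}

\subsection{Submonoids}

Closed graphs with $F=\emptyset$ determine which monoids can occur inside left adequate monoids.

\begin{thm}\label{thm:embed}
A monoid $N$ embeds in a left adequate monoid if and only if it has a faithful left action on a partially ordered set $Y$ such that
\begin{enumerate}[label=(\roman*)]
\item every subset obtained from $Y$ by taking finitely many intersections and images under elements of $N$ is a down-set;
\item if $a,c\in N$, $r\in Y$ and $car=r$, then $r\leq v\iff ar\leq av$ for all $v\in Y$.
\end{enumerate}
\end{thm}

\begin{proof}
If $N$ is a submonoid of a left adequate monoid $M$, take $Y=\Omega$. By Lemma~\ref{lem:divisible}(i), the subsets in (i) have the form $e\Omega$ with $e\in E(M)$, so they are down-sets. Condition (ii) is \eqref{eq:slide}.

Conversely, take $X=N$ and $F=\emptyset$. Let $R$ be the multiplication table of $N$, together with the relation equating its identity with the empty word. The graph on $Y$ with edges $av\xrightarrow{a}v$ is closed, since (i) gives \ref{C5} and (ii) gives \ref{C6}. By Theorem~\ref{thm:complete}(i) and faithfulness, $N$ embeds in $\LAd\langle X\mid R\rangle$.
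\end{proof}

For example, suppose that $aq=q$ in $N$ implies $a=1$. Then the left regular action, with the trivial order, satisfies both conditions. So every monoid defined by length-preserving relations embeds in a left adequate monoid, however far it is from being cancellative.

\subsection{A Decidability Theorem}

Closed graphs can solve word problems even when they are infinite. As in \cite{mm:trees}, we use Rabin's theorem \cite{rabin} that the monadic second-order theory of the complete infinite tree of any finite degree is decidable.

\begin{thm}\label{thm:decide}
Suppose $X$ and $R$ are finite, and each side of each relation has a trunk of length at most one. Then $M=\LAd\langle X\mid R\rangle$ has decidable word problem. This fails if trunks of length two are allowed.
\end{thm}

\begin{proof}
Given two terms, write them as words $u,w$ over a finite alphabet $X\sqcup F$. Enlarge $F$ so that, with each branch $f$, it contains the factors $(xg)^+$ of $f$ and the corresponding branches $g$. Write each relation, in both directions, as $exf=e'yf'$ with $e,f,e',f'\in F^*$ and $x,y\in X\cup\{1\}$. Let $w=e_0x_1e_1\cdots x_ne_n$, with $e_i\in F^*$ and $x_i\in X$.

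\smallskip
\textbf{\textit{Step 1: a closed graph.}}
Take an infinite rooted tree containing a path $p_0,\dots,p_n$ from the root, called the trunk, in which every node $r$ has one further child $r_f$ for each $f\in F$ of the form $(xg)^+$. A \textit{link} is a pair $(r,s)$ in which $s$ is $r$ or a child of $r$. We assign a set $S(r)\subseteq F$ to each node and a set $L(r,s)\subseteq X\cup\{1\}$ to each link. Initially, $S(p_i)$ consists of the letters of $e_i$, $L(p_{i-1},p_i)=\{x_i\}$, $L(r,r)=\{1\}$ for all $r$, and all other sets are empty. A node is \textit{active} if it is the root or the link from its parent has a non-empty set. We enlarge the sets as little as possible so that the following hold for all active $r$ and all links $(r,s)$.
\begin{enumerate}[label=(\alph*)]
\item A branch in $F$ lies in $S(r)$ if and only if all its factors $(xg)^+$ do.
\item If $f=(xg)^+\in S(r)$, then $x\in L(r,r_f)$ and $g\in S(r_f)$.
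\item If $x\in L(r,s)\cap X$, $g\in S(s)$ and $(xg)^+\in F$, then $(xg)^+\in S(r)$.
\item If $exf=e'yf'$ is a relation, $e\in S(r)^*$, $x\in L(r,s)$ and $f\in S(s)^*$, then $e'\in S(r)^*$, $y\in L(r,s)$ and $f'\in S(s)^*$.
\item If some $x\in X$ lies in $L(r,s)$ and in $L(r,r)\cup L(s,s)$, then $1\in L(r,s)$.
\item If $1\in L(r,s)$, then $S(r)=S(s)$ and $L(r,r)=L(r,s)=L(s,s)$.
\end{enumerate}
These are first-order conditions on finitely many subsets of the tree. Their least solution is therefore definable in monadic second-order logic, and by Rabin's theorem we can compute the sets along the trunk.

Form a graph $\Delta(w)$ on the active nodes, with an edge $r\xrightarrow{x}s$ for each $x\in L(r,s)\cap X$ and a loop labelled $f$ at $r$ for each $f\in S(r)$. Identify $r$ with $s$ whenever $1\in L(r,s)$, and use the trivial order. Every cycle consists of loops. By (e) and (f), a vertex with a loop labelled $x$ meets no other edge labelled $x$, which gives \ref{C1} and \ref{C6}. Condition \ref{C2} follows from (d) and (f), and \ref{C4} follows from (a)--(c) and (f) by induction on height. Conditions \ref{C3} and \ref{C5} are trivial. So $\Delta(w)$ is closed, and $w$ labels a path in it from $p_0$ to $p_n$.

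\smallskip
\textbf{\textit{Step 2: the trunk still represents $w$.}}
Let $\sigma_r\in E(M)$ be the product of the values of the members of $S(r)$. We claim that the following hold after any finite number of applications of (a)--(f).
\begin{enumerate}[label=(I\arabic*)]
\item For each link, the element $\ell(r,s)=\sigma_r[x]\sigma_s$ is independent of $x\in L(r,s)$.
\item $\ell(r,s)^+=\sigma_r$ for each link not on the trunk with $L(r,s)\neq\emptyset$.
\item $\sigma_{p_0}\ell(p_0,p_1)\cdots\ell(p_{n-1},p_n)=[w]$.
\end{enumerate}
They hold initially. Rule (a) does not change $\sigma_r$, and the link activated by (b) satisfies (I1) and (I2). Each of (c)--(f) concerns one link $(r,s)$, and leaves $\ell(r,s)$ unchanged and independent of the label. For (c) this is because $(xg)^+xg=xg$. For (d) it is because $\ell(r,s)=\sigma_r[e'yf']\sigma_s$. For (e), the last statement of Lemma~\ref{lem:loop} gives $\ell(r,s)=\sigma_r\sigma_s$. For (f), first enlarge $S(r)$ and $S(s)$ to their union; then (I1) for each of the three links says that $\sigma_r[x]\sigma_r=\sigma_r$ for its labels $x$, so the labels may be pooled.

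Multiplying an element $\sigma_q$ by an idempotent preserves (I1) for all links, and preserves (I2) for links leaving $q$. If $(r,s)$ lies on the trunk, then (I3) is preserved because $\ell(r,s)$ is unchanged. If it does not, then (I2) shows that $\sigma_r$ is unchanged, so neither the link into $r$ nor the trunk is affected. This proves the claim.

\smallskip
\textbf{\textit{Step 3: the algorithm.}}
Form a word $w'$ by following the image of the trunk in $\Delta(w)$, reading all loops labelled by $F$ at each vertex and any one edge from each vertex to the next. The sets along the trunk stabilise after finitely many steps, so $[w']=[w]$ by (I1) and (I3). Define $\Delta(u)$ and $u'$ in the same way. We claim that $[u]=[w]$ if and only if the images of the two trunks have the same length, corresponding vertices have the same loops labelled by $F$, and corresponding steps share an edge label.

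If these conditions hold, then we can choose $u'=w'$. Conversely, if $[u]=[w]$, then by Theorem~\ref{thm:complete}(i), $u'$ labels a path between the roots of $\Delta(w)$, and $w'$ labels one between the roots of $\Delta(u)$. Such a path consists of all the steps of the trunk together with loops. So the lengths are equal, no loop labelled by $X$ is used, and the conditions follow. They can be checked effectively by Step~1.

\smallskip
Finally, take a finitely presented group with undecidable word problem. It has a finite monoid presentation in which each side of each relation has length at most two. In the left adequate monoid with this presentation, every generator is a unit, and units satisfy $a^+=1$. So that monoid is the group itself.
\end{proof}

We end with two questions which these methods leave open. The first is whether Theorem~\ref{thm:decide} has an analogue for finite presentations in which the two sides of each relation have the same trunk label, of any length. Proposition~\ref{prop:noplain} shows that graphs with trivial order, which sufficed in the proof above, cannot be expected to suffice there. The second is whether there is a comparable procedure for two-sided adequate monoids. Our treatment of right cancellation relies on adjoining preimages to a left action, and we do not know how to do this while also enforcing cancellation on the left.

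\end{document}
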